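\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
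\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\begin{abstract}
  We determine all irreducible nested Hilbert schemes of points of
  $\bbA^n$, for every $n\geq4$, in characteristic $0$. The scheme of
  flags of lengths $d_1<\dots<d_r$ is irreducible if and only if
  $d_r\leq7$ and the lengths $3$ and $7$ do not both occur. When
  $d_r\leq 7$, we find all irreducible components, for every $n$. We
  also prove a conjecture of Graffeo and Lella on trivial negative
  tangents, which yields an infinite family of generically smooth
  elementary components.
\end{abstract}

\title[Irreducibility of nested Hilbert schemes]{Irreducibility and
  elementary components of nested Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Nested Hilbert schemes are the basic correspondences between Hilbert
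schemes of different numbers of points. They underlie Nakajima's
construction of the Heisenberg action \cite{Nak97} and the induction
in Haiman's proof of the $n!$ theorem \cite{Hai01}. For a set of
positive integers $D=\{d_1<\dots<d_r\}$, the nested Hilbert scheme
$\hilb^D(\bbA^n)$ parametrizes flags
\[
Z_{d_1}\subset\dots\subset Z_{d_r}\subset\bbA^n,
\]
where $Z_i$ is a finite subscheme of length $i$. The closure of the
locus of reduced flags is the \emph{\bfseries smoothable component};
it has dimension $nd_r$. A fundamental problem is to decide when there
are other components, and to describe them, see \cite[\S2.1]{Jel24}.
Of particular interest are the \emph{\bfseries elementary components},
those whose flags are all supported at a single point.

For $r=1$, the question of irreducibility is settled in every
dimension except $3$. The Hilbert scheme of points of the plane is
irreducible \cite{Fog68}, and for $n\geq4$ the scheme
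$\hilb^d(\bbA^n)$ is irreducible exactly when $d\leq7$
\cite{IE78,Maz80,CEVV09}. For $r\geq2$, Cheah classified the smooth
nested Hilbert schemes \cite{Che98}, and much of the subsequent work
concerns surfaces, where two-step flags form an irreducible scheme
\cite{GRS24} but longer flags need not \cite{RT22}.

In higher dimensions, a flag can fail to be smoothable even when its
largest member has length $7$. Giovenzana, Giovenzana, Graffeo, and
Lella found an elementary component of $\hilb^{\{3,7\}}(\bbA^4)$
\cite{GGGL25}. Graffeo and Lella then showed that
$\hilb^{\{s+1,n+3\}}(\bbA^n)$ has an elementary component whenever
$2\leq s\leq n-2$ \cite[Theorem A]{GL26}. These results leave open
which other sets $D$ give reducible schemes, and whether flags with
many steps can be non-smoothable in still smaller length.

\vspace{0.6em}

In this paper we show that, for $d_r\leq7$, the pair $\{3,7\}$ is the
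only source of reducibility. The ground field $\kk$ is algebraically
closed of characteristic $0$. Our main result is the following
classification.

\begin{theorem}\label{thm:main}
  Let $n\geq4$ and $D=\{d_1<\dots<d_r\}$. Then $\hilb^D(\bbA^n)$ is
  irreducible if and only if $d_r\leq7$ and $\{3,7\}\not\subseteq D$.
\end{theorem}

We deduce Theorem \ref{thm:main} from a description of all components
in length at most $7$, which holds in every dimension.

\begin{theorem}\label{thm:components}
  Let $n\geq1$ and let $D\subseteq\{1,\dots,7\}$ be non-empty.
  \begin{enumerate}
  \item If $n\leq3$ or $\{3,7\}\not\subseteq D$, then
    $\hilb^D(\bbA^n)$ is irreducible.
  \item If $n\geq4$ and $\{3,7\}\subseteq D$, then $\hilb^D(\bbA^n)$
    has exactly two irreducible components. The non-smoothable one is
    elementary, of dimension
    \[
    7n-4+\bigl|D\cap\{2,4,6\}\bigr|.
    \]
    At its general point, $Z_3$ and $Z_7$ have Hilbert functions
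    $(1,2)$ and $(1,4,2)$.
  \end{enumerate}
  In particular, every flag of finite schemes of length at most $6$ is
  smoothable.
\end{theorem}

Note that the second component always has smaller dimension than the
smoothable one.

We detect this component through negative tangents. A flag of
homogeneous ideals has \emph{\bfseries trivial negative tangents} if
all of its tangent vectors of negative degree come from translations;
see \S\ref{sub:tangents}. This condition was introduced for $r=1$ by
Jelisiejew \cite{Jel19}. Graffeo and Lella conjectured that the
components in \cite[Theorem A]{GL26} are generically reduced. More
precisely, for $n\geq4$ and $2\leq s\leq n-2$, let $\Delta_n$ be the
ideal of $2\times2$ minors of
\[
\begin{pmatrix}
x_1&x_2&\cdots&x_n\\ x_n&x_1&\cdots&x_{n-1}
\end{pmatrix}.
\]
They conjectured that the pair
\begin{equation}\label{eqn:GL}
\Delta_n+\bigl(x_n(x_i+x_{n-1})\mid 1\leq i\leq n-2\bigr)
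\ \subset\ (x_1,\dots,x_s)^2+(x_{s+1},\dots,x_n)
\end{equation}
has trivial negative tangents, and they confirmed this for $n\leq15$
\cite[\S3]{GL26}.

We prove a general criterion. Let $S=\kk[x_1,\dots,x_n]$ and
$\fn=(x_1,\dots,x_n)$. Given distinct $a_1,\dots,a_n\in\kk$, let
\begin{equation}\label{eqn:Ia}
I_a=(x_ix_j\mid i\neq j)+\Bigl(\sum_i r_ix_i^2\ \Big|\ \sum_i r_i=\sum_i r_ia_i=0\Bigr),
\end{equation}
and let $\tau\colon S_1\to S_1$ be the linear map with
$\tau(x_i)=a_ix_i$. For $n\geq3$, the algebra $S/I_a$ has Hilbert
function $(1,n,2)$.

\begin{theorem}\label{thm:TNT}
  Let $n\geq4$ and let $U\subset S_1$ be a subspace such that
  \begin{enumerate}[label=(\alph*)]
  \item\label{c:a} $U$ contains none of the $x_j$,
  \item\label{c:b} $U$ is contained in no coordinate hyperplane, and
  \item\label{c:c} the map $U\to S_1/U$ induced by $\tau$ has rank at
    least $2$.
  \end{enumerate}
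  Then the pair $I_a\subset(U)+\fn^2$ has trivial negative tangents.
\end{theorem}

For $0\leq s\leq n$, let $Y_{n,s}\subset\hilb^{\{s+1,n+3\}}(\bbA^n)$ be
the locus of pairs of local schemes with Hilbert functions $(1,s)$ and
$(1,n,2)$.

\begin{corollary}\label{cor:GL}
  Let $n\geq4$.
  \begin{enumerate}
  \item\label{GL1} If $2\leq s\leq n-2$, then $Y_{n,s}$ is a
    generically smooth elementary component of dimension
    $n^2+2n-4+s(n-s)$.
  \item\label{GL2} For all other $s$, the locus $Y_{n,s}$ lies in the
    smoothable component.
  \item\label{GL3} The conjecture of Graffeo and Lella holds: every
    pair \eqref{eqn:GL} has trivial negative tangents.
  \end{enumerate}
\end{corollary}

\begin{remark}
  The single pair \eqref{eqn:GL} with $n=4$ is not covered by Theorem
  \ref{thm:TNT}, and for it we quote the computation in
  \cite[\S3]{GL26}. No other argument in this paper uses a computer.
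\end{remark}

\begin{example}\label{eg:37}
  Take $n=4$, $a=(0,1,2,3)$, and $U=\langle x_1+x_2,x_3+x_4\rangle$.
  Conditions \ref{c:a}--\ref{c:c} hold, so by Lemma \ref{l:smoothpt}
  the ideals
  \[
  (x_ix_j\mid i\neq j)+(x_1^2-2x_2^2+x_3^2,\ x_2^2-2x_3^2+x_4^2)
  \ \subset\ (x_1+x_2,\ x_3+x_4)+\fn^2
  \]
  define a non-smoothable pair of lengths $3$ and $7$.
\end{example}

The main work in Theorem \ref{thm:components} is to smooth all the
remaining flags. It is not enough to treat a general algebra with each
Hilbert function, since special algebras carry additional flags. We
instead give three criteria, in \S\ref{sub:criteria}, which apply to
individual flags. They handle almost all cases, apart from the flags
treated in Section \ref{sec:rnc}, which we smooth by placing points on
a rational normal curve.

In dimension $3$, reducible examples are known from dimension counts
\cite{Iar84,GGGL25}, and Theorem \ref{thm:components} gives only a
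lower bound on their length. We therefore ask:

\begin{question}
  What is the smallest length of a non-smoothable flag in $\bbA^3$?
  Can $\hilb^D(\bbA^3)$ have a component of dimension less than
  $3d_r$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Flags and their deformations}

The members of a flag $Z_\bullet$ are indexed by their lengths. We
call a flag reduced, local, or disconnected if its largest member is
so, and the \emph{length} of a flag is that of its largest member. A
flag of length $d$ is \emph{\bfseries complete} if it has members of
all lengths $1,\dots,d$. Taking composition series shows that every
flag refines to a complete flag of the same length.

A flag in $\bbA^n$ is \emph{\bfseries smoothable} if it lies on the
smoothable component. A subflag of a smoothable flag is smoothable. We
say that $Z_\bullet$ \emph{\bfseries deforms to} flags with a given
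property if it is a fibre of a flag of finite flat schemes over an
irreducible variety, and the general fibre has that property. No
embedding is involved in this definition.

\begin{lemma}\label{l:basic}
  Let $Z_\bullet$ be a flag in $\bbA^n$.
  \begin{enumerate}
  \item $Z_\bullet$ is smoothable if and only if it deforms to reduced
    flags. In particular, smoothability does not depend on the
    embedding.
  \item If $Z_\bullet$ deforms to smoothable flags, then it is
    smoothable.
  \item If the flag induced at each point of the support is
    smoothable, then so is $Z_\bullet$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider a family over an irreducible affine variety $T$ with fibre
  $Z_\bullet$ at $t_0$. Lift the coordinates $x_1,\dots,x_n$ to
  functions on the largest member of the family. By Nakayama's lemma,
  after shrinking $T$ around $t_0$, they embed the family in
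  $T\times\bbA^n$. This gives a morphism $T\to\hilb^D(\bbA^n)$, and
  the preimage of the smoothable component is closed. This proves the
  ``if'' direction of (i); for the converse, take the universal family
  over the smoothable component. The same morphism then proves (ii).
  For (iii), take the disjoint union of smoothings of the local flags,
  over the product of their bases.
\end{proof}

\subsection{Review of inverse systems}\label{sub:inverse}

Let $P=\kk[X_1,\dots,X_n]$, and let $S$ act on $\kk[[X_1,\dots,X_n]]$
by $x_i\circ G=\partial G/\partial X_i$. The pairing
$(f,G)\mapsto(f\circ G)(0)$ identifies the power series ring with the
dual of $S$. The \emph{\bfseries inverse system} of a finite subscheme
is the orthogonal complement of its ideal. In this way, subschemes of
length $d$ correspond to $d$-dimensional subspaces closed under
differentiation, and inclusions are preserved.

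We identify points of $\bbA^n$ with linear forms $p\in P_1$; the
inverse system of $p$ is spanned by $\exp(p)$. A subscheme is
supported at the origin if and only if its inverse system $E$ lies in
$P$, and then its Hilbert function satisfies
$h_0+\dots+h_j=\dim(E\cap P_{\leq j})$.

We compute limits as follows. Let $Z(t)$ be a family which is finite
and flat over $\bbA^1$, with inverse systems $E(t)$. Suppose the
coefficients of a power series $G(t)$ are polynomials in $t$, and that
$G(t)\in E(t)$ for $t\neq0$. Pairing with the ideal of the family and
setting $t=0$ shows that $G(0)\in E(0)$.

\subsection{Tangent spaces}\label{sub:tangents}

The tangent space to a two-step nested Hilbert scheme at $I\subset I'$
consists of the pairs
\[
(\varphi,\psi)\in\Hom_S(I,S/I)\oplus\Hom_S(I',S/I')
\]
such that $\psi(f)$ is the image of $\varphi(f)$ in $S/I'$ for all
$f\in I$, see \cite[\S4.5]{Ser06}. If $I$ and $I'$ are homogeneous,
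this space is graded. Differentiation with respect to $x_j$ defines a
tangent vector $\partial_j$ of degree $-1$. The pair has trivial
negative tangents if $\partial_1,\dots,\partial_n$ span the part of
negative degree.

\section{Trivial negative tangents for pairs: Theorem \ref{thm:TNT}}
\label{sec:TNT}

In this section, $U$ satisfies \ref{c:a}--\ref{c:c}. We set $I=I_a$
and $I'=(U)+\fn^2$, and we fix a homogeneous tangent vector
$(\varphi,\psi)$ of negative degree. Let
\[
K=\Bigl\{r\in\kk^n\ \Big|\ \sum_i r_i=\sum_i r_ia_i=0\Bigr\}
\quad\text{and}\quad f_r=\sum_i r_ix_i^2 .
\]
We identify $(S/I)_2$ with $\kk^2$ by sending $x_i^2$ to
$w_i=(1,a_i)$. The $w_i$ are pairwise linearly independent. We write
$\bar x_i$ for the class of $x_i$ in $S_1/U=(S/I')_1$, and we write
elements of $U$ as $u=\sum_i u_ix_i$. By \ref{c:b}, each
\[
U_j=\{u\in U\mid u_j=0\}
\]
is a hyperplane in $U$. By \ref{c:c}, both $U$ and $S_1/U$ have
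dimension at least $2$.

As in \cite[\S4]{SS24}, we first constrain $\varphi$ using the
syzygies among the quadratic monomials. For distinct $i,j,k$, these
give
\begin{equation}\label{eqn:syz1}
x_k\varphi(x_ix_j)=x_i\varphi(x_jx_k).
\end{equation}

\subsection{Degrees below minus one}

\begin{proposition}\label{prop:deg-2}
  If $(\varphi,\psi)$ has degree at most $-2$, then it is zero.
\end{proposition}
\begin{proof}
  Both ideals are generated in degrees at most $2$, so we may assume
  the degree is $-2$. Then $\varphi(x_ix_j)$ is a scalar for
  $i\neq j$, and it vanishes by \eqref{eqn:syz1}. Hence
  $\psi(x_ix_j)=0$. Since $\psi(U)=0$ for degree reasons, we have
  $0=\psi(ux_j)=u_j\psi(x_j^2)$ for all $u\in U$. By \ref{c:b}, we get
  $\psi(x_j^2)=0$, and so $\psi=0$. Finally, the scalar $\varphi(f_r)$
  equals $\psi(f_r)=0$ for every $r\in K$.
\end{proof}

\subsection{Degree minus one}

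Now suppose $(\varphi,\psi)$ has degree $-1$.

\begin{lemma}\label{l:offdiag}
  After subtracting a linear combination of the $\partial_j$, we have
  $\varphi(x_ix_j)=0$ for all $i\neq j$.
\end{lemma}
\begin{proof}
  The two sides of \eqref{eqn:syz1} are multiples of $w_k$ and $w_i$,
  respectively, so both vanish. Thus
  \[
  \varphi(x_ix_j)=\alpha_{ij}x_i+\alpha_{ji}x_j
  \]
  for scalars $\alpha_{ij}$. Fix $j$, and let $r\in K$ have $r_j=0$.
  The syzygy $x_jf_r=\sum_{i\neq j}r_ix_i(x_ix_j)$ gives
  \begin{equation}\label{eqn:syz2}
  x_j\varphi(f_r)=\sum_{i\neq j}r_i\alpha_{ij}w_i .
  \end{equation}
  The left side is a multiple of $w_j$. Applying the functional which
  sends $w_i$ to $a_i-a_j$, we find
  $\sum_{i\neq j}r_i\alpha_{ij}(a_i-a_j)=0$. Since this holds for all
  such $r$, the vector $(\alpha_{ij}(a_i-a_j))_{i\neq j}$ is a linear
  combination of $(1)_{i\neq j}$ and $(a_i-a_j)_{i\neq j}$. In other
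  words,
  \[
  \alpha_{ij}=\frac{\beta_j}{a_i-a_j}+\gamma_j
  \]
  for scalars $\beta_j,\gamma_j$. Subtracting
  $\sum_j\gamma_j\partial_j$, we may assume every $\gamma_j$ is zero.

  For $u\in U$, computing $\psi(ux_j)$ in two ways yields
  \begin{equation}\label{eqn:nest}
  u_j\psi(x_j^2)+\sum_{i\neq j}u_i(\alpha_{ij}\bar x_i+\alpha_{ji}\bar x_j)
  =\psi(u)\bar x_j .
  \end{equation}
  Suppose $\beta_j\neq0$. If $u\in U_j$, then \eqref{eqn:nest} shows
  that
  \[
  \sum_{i\neq j}\frac{u_i}{a_i-a_j}x_i\in U+\kk x_j .
  \]
  Applying $\tau-a_j$, we obtain $u\in(\tau-a_j)U$. Therefore
  $\tau-a_j$ maps the space $\{u'\in U\mid\tau u'\in U\}$ onto a space
  containing $U_j$. The former space is the kernel of the map in
  \ref{c:c}, so that map has rank at most $1$, a contradiction. Hence
  every $\beta_j$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TNT}]
  By Proposition \ref{prop:deg-2} and Lemma \ref{l:offdiag}, it
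  suffices to show that a tangent vector $(\varphi,\psi)$ of degree
  $-1$ with all $\alpha_{ij}=0$ vanishes.

  Equation \eqref{eqn:nest} now reads
  $u_j\psi(x_j^2)=\psi(u)\bar x_j$. By \ref{c:a}, we see that $\psi$
  vanishes on every $U_j$. These hyperplanes have zero intersection
  and $\dim U\geq2$, so they are not all equal, and they span $U$.
  Thus $\psi(U)=0$, and then $\psi(x_j^2)=0$ by \ref{c:b}. So
  $\psi=0$, which means that $\varphi(f_r)\in U$ for all $r\in K$.

  By \eqref{eqn:syz2}, the coefficient of $x_j$ in $\varphi(f_r)$
  vanishes whenever $r_j=0$. Hence there are scalars $c_j$ with
  $\varphi(f_r)=\sum_jc_jr_jx_j$. We then have
  $\sum_jr_jc_j\bar x_j=0$ for all $r\in K$, and so there exist
  $\theta_0,\theta_1\in S_1/U$ such that
  \[
  c_j\bar x_j=\theta_0+a_j\theta_1\quad\text{for all }j.
  \]
  If $\theta_0=\theta_1=0$, then all $c_j$ vanish by \ref{c:a}, and we
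  are done. Otherwise, $\theta_0+a_j\theta_1$ vanishes for at most one
  $j$.

  Suppose it vanishes for some $j$. Then the $\bar x_i$ with $i\neq j$
  span a line. Since $\dim S_1/U\geq2$, this line does not contain
  $\bar x_j$. So $u_j=0$ for all $u\in U$, contradicting \ref{c:b}.

  Suppose instead that it never vanishes. Then
  $\bar x_j=(\theta_0+a_j\theta_1)/c_j$ for all $j$, so
  $\theta_0,\theta_1$ is a basis of $S_1/U$. For $u\in U$, the
  coefficient of $\theta_1$ in the class of $u$ is
  $\sum_ja_ju_j/c_j=0$. This is also the coefficient of $\theta_0$ in
  the class of $\tau u$. Thus the map in \ref{c:c} has image in
  $\kk\theta_1$, again a contradiction.
\end{proof}

\begin{lemma}\label{l:smoothpt}
  If $U$ has codimension $s$, then $I\subset I'$ is a smooth point of
  $\hilb^{\{s+1,n+3\}}(\bbA^n)$. The unique component containing it is
  $Y_{n,s}$, which has dimension $n^2+2n-4+s(n-s)$.
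\end{lemma}
\begin{proof}
  A point of $Y_{n,s}$ is specified by its support, a subspace of
  codimension $s$ in $S_1$, and a subspace of codimension $2$ in
  $S_2$. So $Y_{n,s}$ is closed and irreducible, of dimension
  \[
  n+s(n-s)+2\left(\binom{n+1}{2}-2\right)=n^2+2n-4+s(n-s).
  \]
  There are no non-zero tangent vectors of positive degree, and those
  of degree $0$ embed in $\Hom(U,S_1/U)\oplus\Hom(I_2,S_2/I_2)$. By
  Theorem \ref{thm:TNT}, the tangent space therefore has dimension at
  most $\dim Y_{n,s}$.
\end{proof}

\section{Smoothings on rational normal curves}\label{sec:rnc}

In this section we smooth certain flags in schemes with Hilbert
function $(1,n,2)$, and we prove Corollary \ref{cor:GL}. That these
schemes are themselves smoothable is known, see \cite[Proposition
4.10]{CEVV09}; we need a smoothing with enough parameters to control
the subschemes as well.

\begin{proposition}\label{prop:rnc}
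  Let $n\geq3$, and let $Z_1\subset\dots\subset Z_{n+3}$ be a complete
  local flag in which $Z_{n+1}$ and $Z_{n+3}$ have Hilbert functions
  $(1,n)$ and $(1,n,2)$.
  \begin{enumerate}
  \item\label{rnc1} If $n\leq4$, then
    $Z_1\subset Z_2\subset Z_n\subset Z_{n+1}\subset Z_{n+2}\subset Z_{n+3}$
    is smoothable.
  \item\label{rnc2} If $s\in\{0,1,n-1,n\}$, then
    $Z_{s+1}\subset Z_{n+3}$ is smoothable.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Embed the flag at the origin of $\bbA^n$. In terms of inverse
  systems, it is given by a complete flag
  $\Lambda_1\subset\dots\subset\Lambda_n=P_1$, a two-dimensional space
  $N\subset P_2$, and a line in $N$. These data form an irreducible
  variety, so it suffices to treat general data. Diagonalizing a
  general pencil of quadrics, we may assume that
  \[
  N=\Bigl\{Q_h:=\sum_ih(a_i)X_i^2\ \Big|\ h\in\kk[z],\ \deg h\leq1\Bigr\}
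  \]
  for fixed distinct $a_1,\dots,a_n\in\kk$.

  Choose $b_1,\dots,b_{n+2}\in\kk$, distinct from each other and from
  the $a_i$. Set $f(z)=\prod_i(z-a_i)$ and $g(z)=\prod_j(z-b_j)$.
  Choose $c_i$ with $c_i^2=-g(a_i)/f'(a_i)$, and consider the distinct
  points
  \[
  p_0=0,\qquad p_j=\sum_{i=1}^n\frac{c_i}{b_j-a_i}X_i\quad(1\leq j\leq n+2).
  \]
  We compute the limit as $t\to0$ of the reduced flag with members
  $\{tp_0,\dots,tp_k\}$.

  By Cauchy's determinant formula, $p_1,\dots,p_n$ are linearly
  independent. So for $k\leq n$, the limit of $\{tp_0,\dots,tp_k\}$
  has inverse system $\langle1,p_1,\dots,p_k\rangle$. Next, for
  $\deg h\leq1$, put $\omega_j=f(b_j)h(b_j)/g'(b_j)$. The rational
  functions
  \[
  \frac{fh}{(z-a_i)g}\quad\text{and}\quad\frac{fh}{(z-a_i)(z-a_l)g}
  \]
  have degree at most $-2$, so the sum of their finite residues is
  zero. Their only possible poles are the $b_j$, except that for $i=l$
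  the second also has residue $f'(a_i)h(a_i)/g(a_i)$ at $a_i$. It
  follows that
  \[
  \sum_{j=1}^{n+2}\omega_jp_j=0\quad\text{and}\quad
  \sum_{j=1}^{n+2}\omega_jp_j^2=Q_h .
  \]
  Therefore $2t^{-2}\sum_j\omega_j(\exp(tp_j)-1)$ tends to $Q_h$. For
  $h=z-b_{n+2}$, this sum does not involve $p_{n+2}$. By
  \S\ref{sub:inverse} and a comparison of lengths, the limit flag is
  given by
  \begin{equation}\label{eqn:limit}
  \Lambda_k=\langle p_1,\dots,p_k\rangle\quad\text{and}\quad
  \langle Q_{z-b_{n+2}}\rangle\subset N .
  \end{equation}

  Let $v_i$ be the coordinates of $p_1$. Recall that a vector
  $(y_i)\in\kk^n$ satisfies $\sum_iy_i=0$ if and only if
  $y_i=R(a_i)/f'(a_i)$ for a polynomial $R$ of degree at most $n-2$.
  Hence the hyperplane $\Lambda_{n-1}$ has normal vector
  \[
  \eta_i=\frac{\prod_{j=1}^{n-1}(a_i-b_j)}{c_if'(a_i)},
  \]
  and we have
  \begin{gather*}
  v_i\eta_i=-\frac{\prod_{j=2}^{n-1}(a_i-b_j)}{f'(a_i)},\qquad
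  v_i^2=-\frac{\prod_{j=2}^{n+2}(a_i-b_j)}{f'(a_i)(a_i-b_1)},\\
  \eta_i^2=-\frac{\prod_{j=1}^{n-1}(a_i-b_j)}{f'(a_i)\prod_{j=n}^{n+2}(a_i-b_j)}.
  \end{gather*}
  By Lagrange interpolation, varying $n-1$ of the $b_j$ in the
  numerator makes $[v_i^2]$ range over a dense subset of $\PP^{n-1}$.
  The same holds for $[\eta_i^2]$. So a general $\Lambda_1$ occurs in
  \eqref{eqn:limit}, as does a general $\Lambda_{n-1}$. This proves
  \ref{rnc2}, since there is nothing to choose when $s\in\{0,n\}$.

  For \ref{rnc1}, the pairs $\Lambda_1\subset\Lambda_{n-1}$, together
  with a line in $N$, form an irreducible variety of dimension $2n-2$.
  To see that the limits \eqref{eqn:limit} are dense in it, it is
  enough to show that
  \[
  (b_1,\dots,b_{n+2})\longmapsto\bigl(b_{n+2},[v_i\eta_i],[v_i^2]\bigr)
  \in\bbA^1\times\PP^{n-2}\times\PP^{n-1}
  \]
  is dominant, where $\PP^{n-2}$ is the hyperplane $\sum_iy_i=0$. The
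  second entry depends only on $b_2,\dots,b_{n-1}$, and is a dominant
  function of them. Fix these parameters and $b_{n+2}$. Up to a fixed
  diagonal automorphism, the third entry is then the vector of values
  at the $a_i$ of
  \[
  \frac{(z-b_n)(z-b_{n+1})}{z-b_1}.
  \]
  The scalar multiples of these functions are dense in the family
  $\alpha+\beta z+\gamma/(z-b_1)$. When $\gamma\neq0$, the derivatives
  of this family with respect to $\alpha,\beta,\gamma,b_1$ span all
  functions $R(z)/(z-b_1)^2$ with $\deg R\leq3$. Since $n\leq4$, such
  functions take arbitrary values at $a_1,\dots,a_n$. This proves
  dominance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GL}]
  Let $2\leq s\leq n-2$. Conditions \ref{c:a}--\ref{c:c} are open on
  the Grassmannian of subspaces of codimension $s$. The first two
  clearly hold for a general subspace, and \ref{c:c} holds for
  $\langle x_1+x_2,\,x_3+x_4,\,x_5,\dots,x_{n-s+2}\rangle$. So
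  \ref{GL1} follows from Lemma \ref{l:smoothpt}. Part \ref{GL2} is
  Proposition \ref{prop:rnc}\ref{rnc2}.

  For \ref{GL3}, the case $n=4$ is verified in \cite[\S3]{GL26}, so
  assume $n\geq5$. For each $n$th root of unity $\zeta$, let
  $e_\zeta=\frac1n\sum_i\zeta^{-i}x_i$. Then
  $x_i=\sum_\zeta\zeta^ie_\zeta$, with indices taken modulo $n$. After
  column operations, the matrix defining $\Delta_n$ has columns
  $(e_\zeta,\zeta^{-1}e_\zeta)$. Thus
  $\Delta_n=(e_\zeta e_{\zeta'}\mid\zeta\neq\zeta')$, and
  \[
  x_n(x_i+x_{n-1})\equiv\sum_\zeta(\zeta^i+\zeta^{-1})e_\zeta^2\pmod{\Delta_n}.
  \]
  Set $a_\zeta=-2\zeta$ for $\zeta\neq1$, and $a_1=n-2$. These scalars
  are distinct because $n\geq5$. The vectors
  $(\zeta^i+\zeta^{-1})_\zeta$ with $1\leq i\leq n-2$ are linearly
  independent, and they are orthogonal to $(1)_\zeta$ and
  $(a_\zeta)_\zeta$. So the smaller ideal in \eqref{eqn:GL} is $I_a$
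  in the coordinates $e_\zeta$.

  We check the hypotheses of Theorem \ref{thm:TNT} in these
  coordinates for $U=\langle x_{s+1},\dots,x_n\rangle$. Condition
  \ref{c:a} holds because every $e_\zeta$ involves $x_1$. Condition
  \ref{c:b} holds because $\sum_\zeta e_\zeta=x_n\in U$. Finally,
  \[
  \tau(x_i)=-2x_{i+1}+(x_1+\dots+x_n).
  \]
  Modulo $U$, the images of $x_{n-1}$ and $x_n$ are therefore
  $x_1+\dots+x_s$ and $-x_1+x_2+\dots+x_s$. These are linearly
  independent since $s\geq2$, which gives \ref{c:c}.
\end{proof}

\section{Flags of length at most seven}\label{sec:short}

We call a complete flag \emph{\bfseries exceptional} if it is local of
length $7$, and $Z_5$ and $Z_7$ have Hilbert functions $(1,4)$ and
$(1,4,2)$. The goal of this section is to prove:

\begin{proposition}\label{prop:short}
  Every complete flag of length $d\leq7$ is smoothable or exceptional.
\end{proposition}

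We use induction on $d$, the case $d=1$ being trivial. Thus, in
\S\S\ref{sub:criteria}--\ref{sub:133}, we fix $2\leq d\leq7$ and
assume that \emph{every flag of length less than $d$ is smoothable}.
By Lemma \ref{l:basic}, a flag of length $d$ is then smoothable as
soon as it deforms to disconnected flags.

We let $Z_\bullet$ be a complete local flag with $Z_d=\Spec A$. Let
$\fm$ be the maximal ideal of $A$, let $h_j=\dim\fm^j/\fm^{j+1}$, and
let $J_i\subset A$ be the ideal of $Z_i$, so that
\[
A=J_0\supset J_1=\fm\supset J_2\supset\dots\supset J_d=0
\quad\text{and}\quad \fm J_i\subseteq J_{i+1}.
\]

\subsection{Three criteria for smoothability}\label{sub:criteria}

The first criterion adapts to flags the classical device of perturbing
one of several commuting matrices by an idempotent \cite{MT55}. It is
closely related to the ray families of \cite{CJN15}.

\begin{lemma}\label{l:idempotent}
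  Let $\fa\subset A$ be an ideal such that the $\kk$-algebra $A/\fa$
  is generated by one element. Suppose that for some $i$ there is
  $u\in J_i$ with $\fa u=0$ and $u\notin\fa+J_{i+1}$. Then $Z_\bullet$
  is smoothable.
\end{lemma}
\begin{proof}
  Choose $x\in\fm$ with $A=\kk[x]+\fa$, and a basis $y_1,\dots,y_c$ of
  $\fa$. Let $\lambda$ be a linear functional on $A$ which vanishes on
  $\fa+J_{i+1}$ and has $\lambda(u)=1$. Define $\pi(v)=\lambda(v)u$.
  Then $\pi y_j=y_j\pi=0$ as operators on $A$. Moreover, $\pi$
  preserves every $J_l$, since it has image in $J_i$ and kills
  $J_{i+1}$.

  The commuting operators $x+t\pi,y_1,\dots,y_c$ make $A[t]$ a module
  over a polynomial ring in $c+1$ variables over $\kk[t]$, with
  submodules $J_l[t]$. The element $1$ generates this module at $t=0$,
  hence over a neighbourhood of $t=0$. There we obtain a flat family
  of flags in $\bbA^{c+1}$ with special fibre $Z_\bullet$. The
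  operator $x+t\pi$ acts by $t$ on $J_i/J_{i+1}$ and by $0$ on every
  other $J_l/J_{l+1}$. It has two eigenvalues when $t\neq0$, so the
  general fibre is disconnected.
\end{proof}

For the second criterion, we first modify the multiplication by a
socle element.

\begin{lemma}\label{l:square}
  Suppose that for some $i\geq1$ we have $J_{i+1}\subseteq\fm^2$, and
  that there is $y\in J_i\setminus\fm^2$ with $y\fm\subseteq J_{d-1}$.
  Then $Z_\bullet$ is smoothable. In particular, $Z_\bullet$ is
  smoothable if $d\geq3$ and $J_{d-2}\not\subseteq\fm^2$.
\end{lemma}
\begin{proof}
  If $y\fm=0$, let $\fa$ be a hyperplane in $\fm$ which contains
  $\fm^2$ but not $y$, and apply Lemma \ref{l:idempotent} with $u=y$.

  Otherwise, $y\fm=J_{d-1}$ is spanned by a socle element
  $\sigma\in\fm^2$. Let $\lambda$ be a linear functional on $A$ which
  vanishes on $\kk+\fm^2$ and has $\lambda(y)=1$. For $t\in\kk$,
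  define
  \[
  v*w=vw+t\lambda(v)\lambda(w)\sigma .
  \]
  This product is commutative with unit $1$. It is associative because
  $(v*w)*w'=vww'$ for $v,w,w'\in\fm$. Each non-zero $J_l$ contains
  $\sigma$, so all the $J_l$ remain ideals, and we have a family of
  local flags. For general $t$, we have $y*y\neq0$ and
  $y*\fm=\kk\sigma$. The annihilator $\fa$ of $y$ for the new product
  is then a hyperplane in $\fm$ not containing $y$. It contains
  $J_{i+1}$, since $y\fm^2=0$ and $\lambda(\fm^2)=0$. So the general
  member of the family is smoothable by Lemma \ref{l:idempotent}, and
  hence so is $Z_\bullet$.

  For the last statement, take the largest $i$ with
  $J_i\not\subseteq\fm^2$. Then $i\geq d-2$, so
  $\fm J_i\subseteq J_{d-1}$.
\end{proof}

The third criterion uses the description of one-point extensions by a
projectivized ideal sheaf, as in \cite{ES98}. We also need the
following theorem of Cowsik and Nori \cite{CN76}: in a regular local
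ring with infinite residue field, a radical ideal whose analytic
spread equals its height is a complete intersection.

\begin{lemma}\label{l:aci}
  Embed $Z_\bullet$ at the origin of $\bbA^n$. If the ideal $I$ of
  $Z_{d-1}$ satisfies $\dim I/\fn I\leq n+1$, then $Z_\bullet$ is
  smoothable.
\end{lemma}
\begin{proof}
  By induction, there is a smoothing of
  $Z_1\subset\dots\subset Z_{d-1}$ in $\bbA^n$ over a smooth
  irreducible pointed curve $(T,0)$. Let $\cI$ be the ideal sheaf of
  its largest member in $T\times\bbA^n$. This member is flat over $T$
  with reduced generic fibre, so $\cI$ is radical.

  By flatness, a point of $\PP(\cI)=\Proj\Sym\cI$ over $(t,p)$ is a
  length one quotient, supported at $p$, of the ideal of the fibre
  over $t$. Its kernel is an ideal of colength $d$. Applying this to
  the tautological quotient gives a morphism
  $\PP(\cI)\to\hilb^{\{1,\dots,d\}}(\bbA^n)$. The flag $Z_\bullet$ is
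  the image of a point of the fibre $\PP^{\mu-1}$ over $(0,0)$, where
  $\mu=\dim I/\fn I$.

  The blow-up of $T\times\bbA^n$ along $\cI$ is an irreducible closed
  subscheme of $\PP(\cI)$ whose general point gives a reduced flag. It
  therefore suffices to show that the blow-up contains $\PP^{\mu-1}$.
  Its fibre over $(0,0)$ has dimension $\ell-1$, where $\ell$ is the
  analytic spread of $\cI$ at $(0,0)$. Since $\cI$ has height $n$, we
  have $n\leq\ell\leq\mu\leq n+1$. If $\ell=n$, then $\mu=n$ by the
  theorem of Cowsik and Nori. So $\ell=\mu$ in all cases, as required.
\end{proof}

\subsection{The cases where \texorpdfstring{$h_1\leq2$ or $h_2\leq1$}{h1 is at most 2 or h2 is at most 1}}

\begin{lemma}\label{l:planar}
  If $h_1\leq2$, then $Z_\bullet$ is smoothable.
\end{lemma}
\begin{proof}
  Embed the flag at the origin of $\bbA^2$. By the Hilbert--Burch
  theorem, an $\fn$-primary ideal which is not contained in $\fn^3$
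  has at most $3$ minimal generators. Since $\fn^3$ has colength $6$,
  Lemma \ref{l:aci} applies unless $d=7$ and $Z_6$ is defined by
  $\fn^3$.

  The translates of these remaining flags form a set of dimension at
  most $13$. Indeed, there are $2$ parameters for the support, at most
  $2$ for each of $Z_2,\dots,Z_5$ in turn, and $3$ for $Z_7$. All
  other complete flags of length $7$ in the plane are smoothable. So
  it is enough to recall why every component of
  $\hilb^{\{1,\dots,7\}}(\bbA^2)$ has dimension at least $14$.

  Let $B$ be the group of invertible upper triangular $7\times7$
  matrices. Complete flags correspond to the $B$-orbits, all of which
  are free, of triples consisting of two commuting upper triangular
  matrices and a cyclic vector. The commutator is strictly upper
  triangular, so it imposes $21$ equations. Every component of the
  space of triples therefore has dimension at least
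  $2\cdot28+7-21=\dim B+14$.
\end{proof}

\begin{lemma}\label{l:stretched}
  If $h_2\leq1$, then $Z_\bullet$ is smoothable.
\end{lemma}
\begin{proof}
  By Lemmas \ref{l:planar} and \ref{l:square}, we may assume that
  $d\geq3$ and $J_{d-2}\subseteq\fm^2$. In particular, $h_2=1$. Choose
  $x\in\fm$ with $x^2\notin\fm^3$, so that $\fm^2=(x^2)$, and let
  $\fa=\Ann(x)$. For $v\in\fm$ we can write $vx=wx^2$, and then
  $v-wx\in\fa$. Thus $\fm=(x)+\fa$ and $A=\kk[x]+\fa$.

  It follows that $\fm^2$ has basis $x^2,\dots,x^m$, where
  $x^{m+1}=0$, and that every ideal contained in $\fm^2$ is generated
  by a power of $x$. Hence $J_{d-2}=(x^{m-1})$ and
  $J_{d-1}=(x^m)\subseteq\fa$. The element $u=x^{m-1}$ is killed by
  $\fa$ and does not lie in $\fa$, so Lemma \ref{l:idempotent}
  applies.
\end{proof}

\subsection{The Hilbert function \texorpdfstring{$(1,3,2,1)$}{(1,3,2,1)}}

\begin{lemma}\label{l:1321}
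  If $A$ has Hilbert function $(1,3,2,1)$, then $Z_\bullet$ is
  smoothable.
\end{lemma}
\begin{proof}
  By Lemma \ref{l:square}, we may assume $J_5\subseteq\fm^2$. Embed
  the flag at the origin of $\bbA^3$, and let $E_i$ be the inverse
  system of $Z_i$. Then
  \[
  E_5=P_{\leq1}+\kk q\quad\text{and}\quad E_7=P_{\leq1}+N+\kk(F+Q).
  \]
  Here $F$ is a non-zero cubic form, $Q$ and $q\neq0$ are quadratic
  forms, and $N\subset P_2$ is a two-dimensional space containing $q$
  and $S_1\circ F$. In particular, $F\in\Sym^3\Pi$ for some
  two-dimensional space $\Pi\subset P_1$. If $F$ is not a cube, then
  $N=S_1\circ F\subset\Sym^2\Pi$. Note also that
  \begin{equation}\label{eqn:E6}
  E_6=P_{\leq1}+N\quad\text{whenever}\quad N=\kk q+S_1\circ F,
  \end{equation}
  since if $E_6$ contained a polynomial of degree $3$, it would then
  equal $E_7$.

  We will use Lemma \ref{l:idempotent} in the following form. Suppose
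  that, for some $i$,
  \begin{itemize}
  \item[$(*)$] $E_{i+1}$ contains $L^2+L'$, with $L,L'\in P_1$ and
    $L\neq0$, and there is $u\in\fn^2$ with image in $J_i$ whose
    quadratic part $u_2$ satisfies $u_2\circ L^2\neq0$ and
    $u_2\circ F\in\kk L$.
  \end{itemize}
  Then $\langle1,L,L^2+L'\rangle$ defines a subscheme of $Z_{i+1}$
  with Hilbert function $(1,1,1)$. Its ideal $\fa\subset A$ contains
  $J_{i+1}$ but not $u$. If $v\in\fn$ maps into $\fa$, then its linear
  part kills $L$, so $uv\in\fn^3$ annihilates $E_7$. Thus $\fa u=0$,
  and $(*)$ implies that $Z_\bullet$ is smoothable.

  \emph{Case 1: $q=L^2$ has rank one.} Let $i$ be the largest index
  with $E_i\subseteq P_{\leq1}$. Then $\fm^2\subseteq J_i$, and
  $E_{i+1}\subseteq E_5$ contains an element $L^2+L'$. To verify
  $(*)$, we only need a quadratic form $u$ with $u\circ L^2\neq0$ and
  $u\circ F\in\kk L$.

  Suppose $F=M^3$. If $M$ is proportional to $L$, any $u$ with
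  $u\circ L^2\neq0$ works. If not, take $u=x^2$, where $x\in S_1$
  satisfies $x\circ L=1$ and $x\circ M=0$.

  Suppose $F$ is not a cube. Then $L^2=x\circ F$ for some $x\in S_1$.
  If $x\circ L\neq0$, take $u=x^2$. If $x\circ L=0$, then integrating
  in $\Sym^3\Pi$ shows that $F=L^2M$, with $M$ independent of $L$. In
  this situation, consider
  \[
  F_t=\frac{(L+tM)^3-L^3}{3t}\quad\text{and}\quad
  N_t=S_1\circ F_t=\langle L^2,\,2LM+tM^2\rangle .
  \]
  By \eqref{eqn:E6}, replacing $(F,N)$ by $(F_t,N_t)$ and keeping
  $E_1,\dots,E_5$ fixed gives a deformation of the flag. For $t\neq0$,
  choose $x'\in S_1$ with $x'\circ L=1$ and $x'\circ(L+tM)=0$. Then
  $u=(x')^2$ verifies $(*)$ for the deformed flag, so $Z_\bullet$ is
  smoothable.

  \emph{Case 2: $q$ has rank at least two and $F=L^3$.} Then
  $N=\langle q,L^2\rangle$, and $E_6=E_5+\kk L^2$ by \eqref{eqn:E6}.
  Any $u\in\fn^2$ with image in $J_5\setminus J_6$ verifies $(*)$,
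  with $i=5$.

  \emph{Case 3: $q$ has rank at least two and $F$ is not a cube.} Then
  $q$ is a non-degenerate element of $\Sym^2\Pi$, and
  $E_6=P_{\leq1}+N$ by \eqref{eqn:E6}.

  Suppose there is $y\in J_4\setminus\fm^2$. Since
  $y\fm\subseteq J_5$, the linear part of $y$ kills $q$. It therefore
  kills $\Pi$, and hence $N$. So $y\fm\subseteq J_6$, and Lemma
  \ref{l:square} applies.

  Otherwise, $J_4=\fm^2$ and $E_4=P_{\leq1}$. We may then keep
  $E_1,\dots,E_4$ and $Q$ fixed, and vary $(F,q)$ in the irreducible
  family of pairs where $F\in\Sym^3\Pi$ is not a cube and
  $0\neq q\in S_1\circ F$. It suffices to treat a general pair, which
  has the form
  \[
  F=L^3+M^3,\qquad q=aL^2+bM^2,\qquad ab\neq0 .
  \]
  For $t\neq0$, extend $E_1\subset\dots\subset E_4$ to a disconnected
  flag by setting
  \begin{gather*}
  E_5(t)=P_{\leq1}+\kk(q-tQ),\qquad E_6(t)=E_5(t)+\kk\exp(3tL/a),\\
  E_7(t)=E_6(t)+\kk\exp(3tM/b).
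  \end{gather*}
  Subtracting the constant and linear terms of the exponentials and
  rescaling, we obtain elements
  \[
  G_1=aL^2+tL^3+O(t^2)\in E_6(t),\qquad G_2=bM^2+tM^3+O(t^2)\in E_7(t).
  \]
  As $t\to0$, the elements $q-tQ$, $G_1$, and
  $t^{-1}(G_1+G_2-q+tQ)$ tend to $q$, $aL^2$, and $F+Q$, respectively.
  So the limit of these disconnected flags is $Z_\bullet$.
\end{proof}

\subsection{The Hilbert function \texorpdfstring{$(1,3,3)$}{(1,3,3)}}\label{sub:133}

\begin{lemma}\label{l:133}
  If $A$ has Hilbert function $(1,3,3)$, then $Z_\bullet$ is
  smoothable.
\end{lemma}
\begin{proof}
  By Lemma \ref{l:square}, we may assume that $Z_6$ has Hilbert
  function $(1,3,2)$. Embed the flag at the origin of $\bbA^3$, with
  inverse systems $E_i$. Then $E_7=E_6+\kk Q$ for a quadratic form
  $Q$. The ideal $I$ of $Z_6$ is generated by $\fn^3$ and four
  quadrics. If these quadrics generate $I$, then Lemma \ref{l:aci}
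  applies.

  Otherwise, there is a non-zero cubic form $F\in P_3$ killed by the
  four quadrics, and so $S_1\circ F\subset E_6$. Replacing $E_7$ by
  $E_6+\kk(Q+tF)$ deforms $Z_\bullet$ to flags whose largest member
  has Hilbert function $(1,3,2,1)$. These are smoothable by Lemma
  \ref{l:1321}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:components}}

\begin{proof}[Proof of Proposition \ref{prop:short}]
  Exceptional flags have length $7$, so by induction all flags of
  length less than $d$ are smoothable, as assumed above. We may
  suppose that $Z_\bullet$ is local. By Lemmas \ref{l:planar},
  \ref{l:stretched}, and \ref{l:square}, we may further suppose that
  $h_1\geq3$, $h_2\geq2$, and $J_{d-2}\subseteq\fm^2$. Since $d\leq7$,
  the Hilbert function of $A$ is one of
  \[
  (1,3,2,1),\qquad(1,3,3),\qquad(1,3,2),\qquad(1,4,2).
  \]
  The first two are covered by Lemmas \ref{l:1321} and \ref{l:133}. In
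  the last two, $J_{d-2}=\fm^2$. The flag is then smoothable by
  Proposition \ref{prop:rnc}\ref{rnc1} if $h_1=3$, and it is
  exceptional if $h_1=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
  Refine a flag in $\hilb^D(\bbA^n)$ to a complete flag of the same
  length. By Proposition \ref{prop:short}, the original flag is
  smoothable unless the refinement is exceptional, which requires
  $n\geq4$ and $7\in D$. By Proposition \ref{prop:rnc}\ref{rnc1}, an
  exceptional flag becomes smoothable when $Z_3$ is omitted. This
  proves (i).

  Now let $n\geq4$ and $\{3,7\}\subseteq D$. Then $\hilb^D(\bbA^n)$ is
  the union of the smoothable component and the set $\Sigma$ of flags
  with an exceptional refinement. A subscheme $Z_7$ with Hilbert
  function $(1,4,2)$ is specified by its support and, after
  translation to the origin, its inverse system. The latter is given
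  by a subspace $\Lambda\in\Gr(4,P_1)$, a subspace
  $N\in\Gr(2,\Sym^2\Lambda)$, and a linear map $N\to P_1/\Lambda$.
  These subschemes therefore form an irreducible set of dimension
  \[
  n+4(n-4)+16+2(n-4)=7n-8 .
  \]
  Given $Z_7$, the member $Z_3$ of an exceptional flag varies in
  $\Gr(2,\Lambda)$. Given both, each of $Z_2$, $Z_4$, and $Z_6$ varies
  independently in a projective line, while $Z_1$ and $Z_5$ are
  determined. So $\Sigma$ is irreducible of dimension
  $7n-4+|D\cap\{2,4,6\}|$.

  The pair in Example \ref{eg:37} has an exceptional refinement, and
  it is not smoothable in any embedding, by Lemmas \ref{l:smoothpt}
  and \ref{l:basic}. Hence $\Sigma$ is not contained in the smoothable
  component, and its closure is the unique other component. It is
  elementary since being supported at one point is a closed condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
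  For $d_r\leq7$, apply Theorem \ref{thm:components}. For $d_r\geq8$,
  the scheme $\hilb^{d_r}(\bbA^n)$ is reducible \cite{IE78,CEVV09}.
  Every finite scheme has a complete flag, so the forgetful map
  $\hilb^D(\bbA^n)\to\hilb^{d_r}(\bbA^n)$ is surjective. Therefore
  $\hilb^D(\bbA^n)$ is reducible.
\end{proof}

\end{document}
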